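\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\eps}{\varepsilon}

\title{Compatible Hamilton cycles in Dirac graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Dirac graph is a graph on $n\ge 3$ vertices in which all degrees are at least $n/2$. Dirac proved that such graphs are Hamiltonian. Krivelevich, Lee and Sudakov showed that, for some constant $\mu>0$ and all large $n$, a Hamilton cycle can still be found if every edge is declared incompatible with up to $\mu n$ other edges at each of its endpoints, and the cycle may not use two incompatible edges. We give a short, elementary and self-contained proof of their theorem. The incompatibilities enter only through one exchange lemma, which serves for extremal and non-extremal graphs alike. The proof improves the constant from $\mu=10^{-16}$ to $\mu=10^{-6}$, and gives the result for every $n\ge3$.
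\end{abstract}

\section{Introduction}

A cycle that visits all vertices of a graph is called a \emph{Hamilton cycle}. The best known sufficient condition for the existence of such a cycle is due to Dirac \cite{Dirac}: it is enough that the graph has $n\ge3$ vertices and minimum degree at least $\frac n2$. Graphs with this property are called \emph{Dirac graphs}. The degree bound cannot be lowered, because of two equal cliques sharing a vertex, and because of a complete bipartite graph whose parts differ in size by one. Both examples will be visible in our proof.

Dirac graphs are known to be Hamiltonian with much room to spare. For instance, they have very many Hamilton cycles \cite{CuKa}, and even rather sparse random subgraphs of them are typically Hamiltonian \cite{KLSrobust}; see \cite{Sudakov} for a survey. This paper concerns the following measure of robustness, introduced by Krivelevich, Lee and Sudakov \cite{KLS}.

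\begin{defn}
Let $G$ be a graph.
\begin{itemize}
  \setlength{\itemsep}{0pt} \setlength{\parskip}{0pt}
\item[(i)] An \emph{incompatibility system} $\mathcal F$ over $G$ assigns to each vertex $v$ a set $F_v$ of unordered pairs of distinct edges meeting at $v$. The two edges of such a pair are \emph{incompatible}.
\item[(ii)] A subgraph of $G$ is \emph{compatible} if no two of its edges are incompatible.
\item[(iii)] The system is \emph{$\Delta$-bounded} if, for every vertex $v$, no edge belongs to more than $\Delta$ pairs of $F_v$.
\end{itemize}
\end{defn}

The case $\Delta=1$ gives the transition systems of Kotzig \cite{Kotzig}. Another source of examples is edge colorings: if incident edges of the same color are declared incompatible, then the compatible subgraphs are the properly colored ones. Properly colored Hamilton cycles in complete graphs have been studied since the work of Bollob\'as and Erd\H{o}s \cite{BoEr} and of Chen and Daykin \cite{ChDa}; see also \cite{Lo}. For Dirac graphs, H\"aggkvist proposed the following in 1988 (see \cite[Conjecture 8.40]{Bondy}).

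\begin{conj}
A Dirac graph with a $1$-bounded incompatibility system always has a compatible Hamilton cycle.
\end{conj}

Krivelevich, Lee and Sudakov \cite{KLS} proved much more for large $n$: the conclusion holds for all $\mu n$-bounded systems, where $\mu=10^{-16}$. We give a new and much shorter proof of their theorem, in the following form.

\begin{thm}\label{thm:main}
Let $\mu=10^{-6}$. Every $n$-vertex Dirac graph with a $\mu n$-bounded incompatibility system contains a compatible Hamilton cycle.
\end{thm}

As far as we know, \cite{KLS} contains the only earlier proof that works at minimum degree exactly $\frac n2$. Two later results are closely related. Behague, Di Braccio, Granet and Lo \cite{BDGL} used absorption to obtain $\mu=\frac18$ for large graphs of minimum degree at least $(\frac12+\gamma)n$, where $\gamma>0$ is fixed. Coulson and Perarnau \cite{CoPe} proved a rainbow analogue of the theorem, using the lopsided local lemma and a rainbow blow-up lemma.

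The proof in \cite{KLS} grows a compatible path by P\'osa's rotation-extension technique \cite{Posa}, while maintaining conditions on its endpoints that guarantee further rotations. This is carried out three times: for non-extremal graphs, for almost complete graphs, and for almost complete bipartite graphs. We instead arrange all vertices in a cycle from the start, allow this cycle to have gaps, and minimize their number. A gap at a vertex where no compatible rotation is available is traded for at most three gaps at typical vertices, and these are then closed. Only a bounded number of edges change along the way, so no conditions have to be maintained, and there is no extension step.

Several ingredients come from earlier work. Closing the gaps of a cyclic ordering one by one is Palmer's algorithmic form \cite{Palmer} of Ore's argument \cite{Ore}. The division into two steps, the observation that few vertices are bad for a given cycle, and the way of selecting the exceptional edges in an extremal graph follow \cite{KLS}; see also \cite{KLSrobust}. Exchanges of three edges that leave a fixed set of exceptional edges untouched were used in \cite{CoPe}. What we believe to be new is the trading of gaps in Lemma \ref{lem:gaps}, the counting argument in Lemma \ref{lem:stability}, and the use of a single minimization to prepare both extremal cases.

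\medskip

Section \ref{sec:rotation} proves the exchange lemma. Sections \ref{sec:proof} and \ref{sec:extremal} deduce Theorem \ref{thm:main} from it, without looking at the incompatibility system again. Section \ref{sec:conclusion} contains some remarks.

\medskip

\noindent\textbf{Notation.} Throughout, $\mu=10^{-6}$ and $\eps=10^{-4}$, and $G$ is a Dirac graph on an $n$-element vertex set $V$, with a $\mu n$-bounded incompatibility system. If $\mu n<1$, then no two edges are incompatible and Theorem \ref{thm:main} is Dirac's theorem. We therefore assume that
\[
1\le \mu n=\eps n/100 .
\]
All graphs have vertex set $V$ and are identified with their edge sets, so $|H|$ is the number of edges of $H$. Paths and cycles need not be subgraphs of $G$ unless we say so. We write $N_H(v)$, $d_H(v)$ and $\delta(H)$ for neighborhood, degree and minimum degree. For $X,Y\subseteq V$, we let $\overline X=V\setminus X$, and let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $\{x,y\}\in G$.

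\section{Rotations and gaps}\label{sec:rotation}

\subsection{P\'osa's rotations}

Let $P=(v_1,\ldots,v_n)$ be a Hamilton path and let $3\le i\le n-1$. Adding the edge $\{v_1,v_i\}$ and deleting $\{v_{i-1},v_i\}$ gives the Hamilton path $(v_{i-1},\ldots,v_1,v_i,\ldots,v_n)$. This is the \emph{rotation} with \emph{pivot} $v_i$. We will turn paths into cycles by making at most two rotations and then joining the endpoints. We require the added edges to be disjoint, so that they cannot be incompatible with each other.

\begin{defn}
Let $P$ be a Hamilton path and let $Z\subseteq P$. A graph $H$ \emph{closes $P$ keeping $Z$} if there is a Hamilton cycle $C\supseteq Z$ such that $C\setminus P$ is a matching of at most three edges of $H$. If $Z=\emptyset$, we simply say that $H$ \emph{closes} $P$.
\end{defn}

The basic example is the exchange in the usual proof of Dirac's theorem: $H$ closes $P$ keeping $Z$ whenever some $1\le i\le n-1$ satisfies
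\begin{equation}\label{eq:cross}
\{v_1,v_{i+1}\}\in H,\qquad \{v_i,v_n\}\in H,\qquad \{v_i,v_{i+1}\}\notin Z.
\end{equation}
Indeed, if $i=1$ or $i=n-1$, then we add the edge $\{v_1,v_n\}\in H$. Otherwise we rotate with pivot $v_{i+1}$ and add $\{v_i,v_n\}$.

\subsection{Frames and drafts}

If $G$ resembles one of the two extremal examples, then a Hamilton cycle may need a few edges of a scarce kind. We will fix these in advance as a matching $Z$, and take all other edges from a graph $K$ that describes the overall shape of $G$. On a first reading one may think of $K$ as the complete graph and of $Z$ as empty.

\begin{defn}
Let $V=A\cup B$ be a partition with $|A|\ge|B|\ge0$. A \emph{frame} with parts $A$ and $B$ is a graph $K$ of one of two types: the union of the cliques on $A$ and on $B$, or the complete bipartite graph between $A$ and $B$. A matching $Z\subseteq G$ is \emph{admissible} for $K$ if $K\cup Z$ has a Hamilton cycle containing $Z$.
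\end{defn}

The complete graph is a frame of the first type, with $B=\emptyset$. In every frame $K$,
\begin{equation}\label{eq:walk}
\text{two distinct vertices joined by a walk of length three are adjacent.}
\end{equation}

\begin{defn}
Let $K$ be a frame with an admissible matching $Z$. A \emph{draft} is a pair $(C,L)$, where $C$ is a Hamilton cycle of $K\cup Z$, and $L$ is a compatible subgraph of $G$ with $Z\subseteq L\subseteq C$. The edges of $C\setminus L$ are the \emph{gaps} of the draft.
\end{defn}

Drafts exist, since a matching is compatible and so we can take $L=Z$. Every gap is an edge of $K$, and a draft without gaps is a compatible Hamilton cycle of $G$.

For a draft $(C,L)$, let $H(L)$ consist of the edges of $G\cap K$ that are not incompatible with any edge of $L$. Each edge of $L$ is incompatible with at most $2\mu n$ edges. Hence $H(L)$ contains all but at most $2\mu n^2$ edges of $G\cap K$.

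\subsection{Removing a gap}

Most vertices have almost the same degree in $H(L)$ as in $G\cap K$. The difficulty is that the endpoints of a gap may be exceptions, and may have no useful edge in $H(L)$ at all. The next lemma shows that it is nevertheless enough to close gaps whose endpoints have large degree.

\begin{lem}\label{lem:gaps}
Let $K$ be a frame with an admissible matching $Z$, and let $b$ and $d$ be reals with
\[
\delta(G\cap K)>3b+2|Z|+3\mu n .
\]
Suppose that every graph $H$ obtained from $G\cap K$ by deleting at most $2\mu n^2$ edges has the following properties.
\begin{itemize}
  \setlength{\itemsep}{0pt} \setlength{\parskip}{0pt}
\item[(i)] At most $b$ vertices have degree less than $d+16\mu n$ in $H$.
\item[(ii)] If $C\supseteq Z$ is a Hamilton cycle of $K\cup Z$, and $\{x,y\}\in C\setminus Z$ satisfies $d_H(x),d_H(y)\ge d$, then $H$ closes the path obtained from $C$ by deleting the edge $\{x,y\}$, keeping $Z$.
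\end{itemize}
Then $G$ has a compatible Hamilton cycle.
\end{lem}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw (0,0) -- (3,0);
\draw[dashed] (4,0) -- (5,0);
\draw (5,0) -- (9,0);
\draw (0,0) .. controls (1.2,1) and (2.8,1) .. (4,0);
\draw[dashed] (3,0) .. controls (4.8,1.3) and (7.2,1.3) .. (9,0);
\foreach \x in {0,...,9} {\fill (\x,0) circle (0.6mm);}
\node at (0,-0.4) {$v_1$};
\node at (3,-0.4) {$v_{i-1}$};
\node at (4,-0.4) {$v_i$};
\node at (5,-0.4) {$v_{i+1}$};
\node at (9,-0.4) {$v_n$};
\end{tikzpicture}
\caption{Shifting the gap $\{v_1,v_n\}$ away from $v_1$. The two resulting gaps are dashed.}
\label{fig:shift}
\end{figure}

\begin{proof}
Let $(C_0,L_0)$ be a draft with as few gaps as possible. Call a vertex \emph{good} if its degree in $H(L_0)$ is at least $d+16\mu n$, and \emph{bad} otherwise. This classification stays fixed throughout the proof. By (i), at most $b$ vertices are bad.

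We use two operations. Each applies to a draft $(C,L)$ and one of its gaps $\{v_1,v_n\}$, where $P=(v_1,\ldots,v_n)$ is the path obtained from $C$ by deleting this gap.

\medskip
\noindent\textbf{Shifting the gap away from $v_1$.} Choose a neighbor $v_i$ of $v_1$ in $G\cap K$ such that
\begin{itemize}
  \setlength{\itemsep}{0pt} \setlength{\parskip}{0pt}
\item $3\le i\le n-1$,
\item $v_{i-1}$, $v_i$ and $v_{i+1}$ are good,
\item $v_i$ is not covered by $Z$, and
\item if $\{v_1,v_2\}\in L$, then $\{v_1,v_i\}$ is not incompatible with $\{v_1,v_2\}$.
\end{itemize}
This is possible, as the conditions exclude at most $2+3b+2|Z|+\mu n<\delta(G\cap K)$ neighbors. Let $C'$ be the cycle obtained by rotating $P$ with pivot $v_i$ and adding $\{v_{i-1},v_n\}$. The last edge lies in $K$ by \eqref{eq:walk}, applied to the walk $(v_n,v_1,v_i,v_{i-1})$. Let $L'$ be obtained from $L$ by discarding \emph{all} its edges at $v_i$ and adding $\{v_1,v_i\}$ (see Figure \ref{fig:shift}).

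The added edge creates no incompatible pair at $v_1$ by its choice, and none at $v_i$ because it is the only edge of $L'$ there. Also $Z\subseteq L'\subseteq C'$. Thus $(C',L')$ is a draft. Apart from $\{v_{i-1},v_n\}$ and $\{v_i,v_{i+1}\}$, each of its gaps is a gap of $(C,L)$ other than $\{v_1,v_n\}$.

\medskip
\noindent\textbf{Closing the gap.} Suppose that $v_1$ and $v_n$ are good and that $|L\setminus L_0|\le8$. Then $H(L)$ contains all but at most $16\mu n$ edges of $H(L_0)$, so $v_1$ and $v_n$ have degree at least $d$ in $H(L)$. By (ii), there is a Hamilton cycle $C'\supseteq Z$ for which $M=C'\setminus P$ is a matching of at most three edges of $H(L)$. Put $L'=(L\cap C')\cup M$. The edges of $M$ are disjoint, and none is incompatible with an edge of $L$. Thus $(C',L')$ is a draft. Each of its gaps lies in $P\setminus L$, so it is a gap of $(C,L)$ other than $\{v_1,v_n\}$.

\medskip

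Now suppose that $(C_0,L_0)$ has a gap $\{x,y\}$. Shift it away from $x$. This replaces it by a gap $\{x',y\}$ with $x'$ good, and a gap with two good endpoints. Next shift $\{x',y\}$ away from $y$. Altogether, $\{x,y\}$ has been replaced by at most three gaps, all of whose endpoints are good. Close these one after another, skipping any that has already disappeared. A shift adds one edge to $L$ and a closing adds at most three, so before each closing we have $|L\setminus L_0|\le1+1+3+3=8$, as required. Every gap of the final draft is a gap of $(C_0,L_0)$ other than $\{x,y\}$, which contradicts minimality. Hence $(C_0,L_0)$ has no gaps.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call a set $X\subseteq V$ \emph{extremal} if
\[
\Big||X|-\frac n2\Big|\le\eps n
\qquad\text{and}\qquad
\min\big\{e(X,X),\,e(X,\overline X)\big\}\le9\eps n^2 .
\]
Theorem \ref{thm:main} is the combination of the following two statements, each of which needs one application of Lemma \ref{lem:gaps}.

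\begin{thm}\label{thm:step1}
If $G$ has no extremal set, then it has a compatible Hamilton cycle.
\end{thm}

\begin{thm}\label{thm:step2}
If $G$ has an extremal set, then it has a compatible Hamilton cycle.
\end{thm}

\subsection{Step I: Theorem \ref{thm:step1}}

Consider a Hamilton path in one of the two non-Hamiltonian examples from the introduction, and the set of endpoints that can be reached by one rotation. In the first example this set is an interval of the path, and in the second it contains no two consecutive vertices. We show by counting edges that a path which cannot be closed always behaves roughly in one of these two ways.

\begin{lem}\label{lem:stability}
Let $H$ be obtained from $G$ by deleting at most $2\mu n^2$ edges, and let $P$ be a Hamilton path whose endpoints have degree at least $(\frac12-\eps)n+1$ in $H$. If $H$ does not close $P$, then $G$ has an extremal set.
\end{lem}

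\begin{proof}
Label the vertices so that $P=(1,2,\ldots,n)$, and note that $\{1,n\}\notin H$. Let
\[
X=\big\{i\,:\,2\le i\le n-2,\ \{1,i+1\}\in H\big\},\qquad m=|X|,\qquad S=V\setminus N_H(n).
\]
Since \eqref{eq:cross} fails for every $i$, we have $X\subseteq S$. The degree assumption gives
\[
\Big(\frac12-\eps\Big)n\le m\le|S|\le\Big(\frac12+\eps\Big)n,
\]
and in particular $|S\setminus X|\le2\eps n$. We will show that $X$ is extremal.

For distinct vertices $i$ and $j$, let $j_i$ be the vertex one step from $j$ towards $i$ along $P$. Thus $j_i=j+1$ if $j<i$, and $j_i=j-1$ if $j>i$. Call an edge of $G$ \emph{irregular} if it can be written as $\{i,j\}$ with $i\in X$ and $j_i\notin X$.

We first bound the number of irregular edges. Suppose that $\{i,j\}\in H$, where $i\in X$, $j_i\notin X$ and $j\notin\{1,i+2,n\}$. Since $j_i\ne i$, we also have $j\ne i\pm1$. Rotating $P$ with pivot $i+1$ gives the path $(i,\ldots,1,i+1,\ldots,n)$, on which $j_i$ immediately precedes $j$. A second rotation, with pivot $j$, gives a path from $j_i$ to $n$. The three pairs
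\[
\{1,i+1\},\qquad\{i,j\},\qquad\{j_i,n\}
\]
are disjoint, because $j$ and $j_i$ both lie in $[2,i-1]$ or both lie in $[i+2,n-1]$. The first two are edges of $H$. As $H$ does not close $P$, the third is not, and so $j_i\in S\setminus X$. For fixed $i$, the vertex $j_i\ne i$ determines $j$. Allowing for the edges outside $H$ and for the three excluded values of $j$, we see that the number of irregular edges is at most
\begin{equation}\label{eq:irregular}
2\mu n^2+m(2\eps n+3)\le1.1\eps n^2-n .
\end{equation}
Here we used $n\le\mu n^2=0.01\eps n^2$.

Now suppose that $X$ consists of $q$ maximal intervals of $P$, so that it spans $p=m-q$ edges of $P$. If an edge $\{i,j\}$ of $G$ with $i,j\in X$ and $i<j$ is not irregular, then $\{i,i+1\}$ and $\{j-1,j\}$ are among these $p$ edges. These two edges, which may coincide, determine $\{i,j\}$. So at most $\binom{p+1}2$ edges of $G$ inside $X$ are not irregular.

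If an edge $\{i,j\}$ of $G$ with $i\in X$ and $j\notin X$ is not irregular, then either $j-1\ge i$ is the right end of one of the $q$ intervals, or $j+1\le i$ is the left end of one. For each $i$ this leaves at most $q+1$ choices of $j$. Together with \eqref{eq:irregular}, these two counts give
\begin{equation}\label{eq:counts}
e(X,X)\le p^2+2.2\eps n^2
\qquad\text{and}\qquad
e(X,\overline X)\le mq+1.1\eps n^2 .
\end{equation}
On the other hand, $G$ is a Dirac graph, so
\[
e(X,X)+e(X,\overline X)\ge\frac{mn}2\ge m(m-\eps n)\ge m^2-0.6\eps n^2 .
\]
Since $m^2-p^2-mq=pq$, it follows that
\[
pq\le3.9\eps n^2 .
\]
If $p\le q$, then $p^2\le pq$, and \eqref{eq:counts} gives $e(X,X)\le6.1\eps n^2$. If $q\le p$, then $mq\le2pq$, and \eqref{eq:counts} gives $e(X,\overline X)\le8.9\eps n^2$. In both cases $X$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step1}]
We apply Lemma \ref{lem:gaps} with $K$ complete, $Z=\emptyset$, $d=(\frac12-\eps)n+1$ and $b=\frac n{20}$. Clearly $\delta(G)>3b+3\mu n$. Let $H$ be obtained from $G$ by deleting at most $2\mu n^2$ edges. A vertex whose degree in $H$ is less than $d+16\mu n\le\frac n2-83\mu n$ lies in more than $83\mu n$ deleted edges. There are at most $4\mu n^2/(83\mu n)<b$ such vertices, so (i) holds. Since $G$ has no extremal set, (ii) holds by Lemma \ref{lem:stability}.
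\end{proof}

\subsection{Step II: Theorem \ref{thm:step2}}

We use the extremal set to find a frame that $G$ almost fills. The following statement, proved in the next section, then applies to frames of both types.

\begin{thm}\label{thm:dense}
Let $K$ be a frame whose degrees lie between $0.497n$ and $0.503n$, with $|K\setminus G|\le0.001n^2$ and $\delta(G\cap K)\ge0.047n$. If $K$ has an admissible matching $Z$ with $|Z|\le0.005n$, then $G$ has a compatible Hamilton cycle.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:step2}]
Define the \emph{cost} of a frame $K$ with parts $A$ and $B$ to be
\[
|K\setminus G|+\frac{tn}5,\qquad\text{where } t=|A|-|B|\ge0 .
\]
Let $X$ be an extremal set. The two frames with parts $X$ and $\overline X$ have $t\le2\eps n$. If $e(X,X)\le9\eps n^2$, then the bipartite one satisfies
\[
|K\setminus G|\le\frac{n^2}4-\Big(|X|\cdot\frac n2-e(X,X)\Big)\le9.5\eps n^2 .
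\]
If $e(X,\overline X)\le9\eps n^2$, then, as $|G|\ge\frac{n^2}4$, the one consisting of two cliques satisfies
\[
|K\setminus G|\le\frac{|X|^2+|\overline X|^2}2-\Big(\frac{n^2}4-e(X,\overline X)\Big)\le\eps^2n^2+9\eps n^2 .
\]
In either case, some frame has cost at most $10\eps n^2=0.001n^2$.

Let $K$ be a frame of minimum cost, with parts $A$ and $B$. Then $|K\setminus G|\le0.001n^2$ and $t\le0.005n$. Since the parts have sizes $\frac{n\pm t}2$, all degrees of $K$ lie between $0.497n$ and $0.503n$.

Fix a vertex $v$. Among the other vertices that are not adjacent to $v$ in $G$, let $r$ lie in $N_K(v)$ and let $r'$ lie outside it. Then $r+r'\le\frac n2$. Moving $v$ to the other part, while keeping the type of the frame, changes $|K\setminus G|$ by $r'-r$ and increases $t$ by at most $2$. By minimality, $r\le r'+0.4n$, and hence $r\le0.45n$. Therefore
\[
\delta(G\cap K)\ge0.497n-0.45n=0.047n .
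\]
By Theorem \ref{thm:dense}, it remains to find an admissible matching with at most $0.005n$ edges.

\medskip
\noindent\textbf{Case 1.} $K$ consists of two cliques.

Deleting one vertex does not disconnect $G$, since every component of the remaining graph has at least $\frac n2$ vertices. So no single vertex covers all edges of $G$ between $A$ and $B$, and therefore two of these edges are disjoint. They form an admissible matching, as their endpoints can be joined by spanning paths of the two cliques.

\medskip
\noindent\textbf{Case 2.} $K$ is complete bipartite.

Any matching of $t$ edges in $G[A]$ is admissible. Indeed, its edges and the uncovered vertices of $A$ make up $|A|-t=|B|$ pieces, which can be placed around a cycle alternately with the vertices of $B$.

Suppose that a maximum matching of $G[A]$ has fewer than $t$ edges. Every vertex has degree at least $\frac n2-|B|=\frac t2>0$ in $G[A]$, so this matching is nonempty and $t\ge2$. Moving a vertex $v\in A$ to $B$ then \emph{decreases} $t$ by $2$, and minimality gives $r'\ge r+0.4n$. Here $r'$ counts the non-neighbors of $v$ in $A$. Hence all degrees in $G[A]$ are at most $|A|-0.4n\le0.11n$.

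Count the edges of $G[A]$ between the covered and the uncovered vertices. There are at least $|A|-2t\ge0.49n$ uncovered vertices, and all their neighbors in $A$ are covered. So there are at least $0.49n\cdot\frac t2=0.245tn$ such edges. But fewer than $2t$ vertices are covered, so there are at most $0.22tn$ such edges. This contradiction shows that $G[A]$ has a matching of $t\le0.005n$ edges.
\end{proof}

\section{Extremal cases}\label{sec:extremal}

When $G$ almost fills the frame, a single rotation is enough to close a gap between typical vertices.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We apply Lemma \ref{lem:gaps} with $d=0.26n$ and $b=0.01n$. Note that
\[
3b+2|Z|+3\mu n\le0.04n+3\mu n<\delta(G\cap K).
\]
Let $H$ be obtained from $G\cap K$ by deleting at most $2\mu n^2$ edges, so that $|K\setminus H|\le0.0011n^2$. A vertex whose degree in $H$ is less than $d+16\mu n$ lies in at least $0.23n$ edges of $K\setminus H$. There are at most $0.0022n^2/(0.23n)<b$ such vertices, so (i) holds.

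For (ii), let $C$ and $\{x,y\}$ be as in that condition, and let $P=(v_1,\ldots,v_n)$ be the path obtained from $C$ by deleting this edge. Put
\[
U=\big\{v_i\,:\,1\le i\le n-1,\ \{v_1,v_{i+1}\}\in H,\ \{v_i,v_{i+1}\}\notin Z\big\}.
\]
For $v_i\in U$, the sequence $(v_n,v_1,v_{i+1},v_i)$ is a walk in $K$. Hence $U\subseteq N_K(v_n)$ by \eqref{eq:walk}. Also $N_H(v_n)\subseteq N_K(v_n)$, and
\[
|U|+|N_H(v_n)|\ge2d-|Z|\ge0.515n>|N_K(v_n)| .
\]
Thus some $v_i$ lies in both $U$ and $N_H(v_n)$. This index satisfies \eqref{eq:cross}, so $H$ closes $P$ keeping $Z$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

\noindent$\bullet$ Our constants were chosen for ease of checking. The question from \cite{KLS} of finding the largest possible $\mu$ remains open. A construction in \cite{BDGL} shows that it is at most $\frac16$, so the answer lies between $10^{-6}$ and $\frac16$.

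\medskip

\noindent$\bullet$ The proof gives a deterministic polynomial time algorithm. Start with any draft for the complete frame and remove gaps as in Lemma \ref{lem:gaps}, finding each closing by trying all exchanges of at most three edges. If a closing fails, then Lemma \ref{lem:stability} exhibits an extremal set. In that case, start from the corresponding frame and move single vertices as long as the cost decreases; Step II uses no other minimality. Then find $Z$, and remove the gaps of a draft for the resulting frame.

\begin{thebibliography}{99}

\bibitem{BDGL} N. Behague, F. Di Braccio, B. Granet and A. Lo, Compatible Hamilton cycles in graphs with large minimum degree, arXiv:2603.21984 (2026).

\bibitem{BoEr} B. Bollob\'as and P. Erd\H{o}s, Alternating Hamiltonian cycles, \emph{Israel J. Math.} 23 (1976), 126--131.

\bibitem{Bondy} J. A. Bondy, Basic graph theory: paths and circuits, in \emph{Handbook of Combinatorics}, Vol. 1, Elsevier, 1995, 3--110.

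\bibitem{ChDa} C. C. Chen and D. E. Daykin, Graphs with Hamiltonian cycles having adjacent lines different colors, \emph{J. Combin. Theory Ser. B} 21 (1976), 135--139.

\bibitem{CoPe} M. Coulson and G. Perarnau, A rainbow Dirac's theorem, \emph{SIAM J. Discrete Math.} 34 (2020), 1670--1692; arXiv:1809.06392.

\bibitem{CuKa} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Kotzig} A. Kotzig, Moves without forbidden transitions in a graph, \emph{Matematick\'y \v{C}asopis} 18 (1968), 76--80.

\bibitem{KLSrobust} M. Krivelevich, C. Lee and B. Sudakov, Robust Hamiltonicity of Dirac graphs, \emph{Trans. Amer. Math. Soc.} 366 (2014), 3095--3130.

\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Compatible Hamilton cycles in Dirac graphs, \emph{Combinatorica} 37 (2017), 697--732; arXiv:1410.1435.

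\bibitem{Lo} A. Lo, Properly coloured Hamiltonian cycles in edge-coloured complete graphs, \emph{Combinatorica} 36 (2016), 471--492.

\bibitem{Ore} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960), 55.

\bibitem{Palmer} E. M. Palmer, The hidden algorithm of Ore's theorem on Hamiltonian cycles, \emph{Comput. Math. Appl.} 34 (1997), 113--119.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Sudakov} B. Sudakov, Robustness of graph properties, in \emph{Surveys in Combinatorics 2017}, Cambridge University Press, 2017; arXiv:1610.00117.

\end{thebibliography}

\end{document}
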